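\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd,tikz}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vt}{\vartheta}
\newcommand{\mout}{m_{\mathrm{out}}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\NE}{NE}

\begin{document}

\title[One factorization gives the open mirror map]
{One factorization turns the proper Landau--Ginzburg potential\\ into the open mirror map}
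\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"afnitz, Ruddat and Zaslow proved that the proper Landau--Ginzburg potential $W(y)$ of a smooth toric Fano surface $X$ is the open mirror map of $K_X$. We give a short algebraic proof. Because $w-y$ divides $W(w)-W(y)$, the logarithm of $(W(w)-W(y))/w$ has no constant term in $y$. Read in the central chamber of the scattering diagram, this is the equation that defines the open mirror map. The argument uses neither curve counts nor Lagrange inversion, and the shape of the potential in both chambers is derived from the rule that glues two adjacent charts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

Mirror symmetry attaches two series to a smooth toric Fano surface $X$. Together with a smooth anticanonical curve $E$, the surface is mirror to a Landau--Ginzburg model with a proper potential $W$, which Carl--Pumperla--Siebert construct as a sum over broken lines \cite{CPS}. The Calabi--Yau threefold $K_X$ has a mirror of its own, and the open mirror map $M$ compares the moduli of an Aganagic--Vafa brane on the two sides \cite{AKV,LM}. Gr\"afnitz, Ruddat and Zaslow discovered that the expansion of $W$ near $E$ is given by $M$ \cite{GRZ}. This paper gives a short proof of their theorem.

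For the projective plane, $M(Q)=1-2Q+5Q^2-32Q^3+\cdots$, and the result reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{GRZ}}]\label{thm-p2}
For $X=\PP^2$, the potential near $E$ is
\[ W=yM(-t^3y^{-3})=y+2t^3y^{-2}+5t^6y^{-5}+32t^9y^{-8}+\cdots. \]
\end{theorem}

Here $t$ is the parameter of the mirror degeneration and $y$ is the monomial that points towards $E$. In general, curve classes $\beta$ are recorded by monomials $s^\beta$, and $\deg\beta=\beta.E$. Theorem~\ref{thm-p2} is the case $X=\PP^2$, $s=1$ of the main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{GRZ}}]\label{thm-main}
Let $X$ be a smooth toric Fano surface with open mirror map $M$, and let $W$ be the Landau--Ginzburg potential of the canonical degeneration of $(X,E)$, expanded in any unbounded chamber. Then
\[ W=yM(Q),\qquad Q^\beta=(-1)^{\deg\beta}s^\beta t^{\deg\beta}y^{-\deg\beta}. \]
\end{theorem}

We know of three earlier proofs. The original one passes through a tropical correspondence theorem, a relation between two-point log invariants, a blow-up formula, the log-local correspondence and an open-closed correspondence. You \cite{Y1} works with the intrinsic mirror and applies the relative mirror theorem to invariants with negative contact orders.

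The third proof is the simplest and the closest to ours. It is due to Gr\"afnitz--Ruddat--Zaslow--Zhou \cite{GRZZ}; see also Berglund--Gr\"afnitz--Lathwood \cite[Section 10]{BGL}, and \cite{Jo,Y2} for related results. It compares the constant terms of the powers of the potential in the central chamber and at infinity. It then reconstructs $W$ from these constant terms, using Lagrange inversion for Laurent series and an exponentiation formula that rests on an identity for Bell polynomials.

We keep the comparison of constant terms and dispense with the reconstruction. Instead of computing $W$, we observe that $W/y$ satisfies the defining equation of $M$.

\subsection*{Steps of the proof}
Let $v_1,\dots,v_r$ be the ray generators of the fan of $X$, let $\chi^m$ be the monomial with exponent $m\in\ZZ^2$, and let
\begin{equation}\label{eq-HV}
W_0=t\,(s_1\chi^{v_1}+\dots+s_r\chi^{v_r})
\end{equation}
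be the Hori--Vafa potential. We write $\CT$ for the coefficient of $\chi^0$. The parameters $s_i,t$ and an auxiliary variable $w$ are treated as scalars.
\smallskip

\emph{(1) The mirror map as a normalization.}
By the multinomial theorem, $M$, with $w$ in place of $y$, is the unique series $N=1+O(t)$ such that $\CT\log(N-W_0/w)=0$. This is Lemma~\ref{lem-norm}.
\smallskip

\emph{(2) One gluing rule.}
The expansions of a function in adjacent chambers are related by the elementary rule \eqref{eq-glue}. In Section~\ref{sec-glue} we apply it three times. Constant terms do not depend on the chamber, the potential in the central chamber is $W_0$, and the potential at infinity has the form $W(y)=y+\sum_{p\ge0}a_py^{-p}$.
\smallskip

\emph{(3) One factorization.}
Any series of this form satisfies
\[ \frac{W(w)-W(y)}{w}=\Big(1-\frac yw\Big)\Big(1-\sum_{i,j\ge1}a_{i+j-1}w^{-i}y^{-j}\Big). \]
The logarithm of the right side has no constant term in $y$. By \emph{(2)}, the series $N=W(w)/w$ therefore solves the equation in \emph{(1)}.

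\begin{remark}
The separate ingredients have a history. The equation in \emph{(1)} is the Gross--Siebert normalization condition for the slab function of $K_X$ \cite{GS2}, and the computation in Lemma~\ref{lem-norm} is Lau's \cite[Proposition 6.3]{La}. The three statements in \emph{(2)} are known. For the invariance of constant terms see \cite{ACGK,BGL}, and for the central chamber see \cite{CPS,GRZZ}. The shape at infinity is \cite[Proposition 3.5]{GRZ}, where it is credited to Siebert; our proof is an algebraic version of the winding argument given there. That the periods of $W_0$ determine $W$ was announced in \cite[Remark 1.2]{GRZ}. The factorization in \emph{(3)} is the classical one behind Faber polynomials and Grunsky coefficients \cite[Chapter 4]{Du}.

What we add is the observation that this factorization is the normalization condition seen from infinity, together with the derivation of all of \emph{(2)} from one rule.
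\end{remark}

\begin{remark}
No result of \cite{GRZ} or of the later proofs is used. We take as given the construction of the wall structure and of $W$ as a regular function, which Section~\ref{sec-LG} recalls. In \cite{GRZ} the open mirror map has two equivalent definitions, by the Lerche--Mayr equations and by disk invariants of $K_X$. We work with the first. For the second we quote the known equivalence, Theorem~\ref{thm-CLT}, as is also done in \cite{GRZ}.
\end{remark}

\section{The mirror maps and the normalization condition}

Number $v_1,\dots,v_r\in\ZZ^2$ counterclockwise, with indices modulo $r$, and let $D_i$ be the toric divisor of $v_i$. The map $\beta\mapsto(\beta.D_i)_i$ identifies $H_2(X,\ZZ)$ with the lattice of relations $\{(k_i)\in\ZZ^r\mid\sum k_iv_i=0\}$, and $\deg\beta=\sum_i\beta.D_i$. Put
\[ A=\CC[s_1^{\pm1},\dots,s_r^{\pm1}],\qquad s^\beta=\prod_i s_i^{\beta.D_i}. \]
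Theorem~\ref{thm-main} is a statement to each finite order in $t$. So we fix $k\ge1$ and work over $R=A[t]/(t^{k+1})$.

\subsection{Definitions}
Consider the hypergeometric series
\[ g(z)=\sum_{\beta}(-1)^{\deg\beta}\,\frac{(\deg\beta-1)!}{\prod_i(\beta.D_i)!}\,z^\beta\ \in\ \QQ\llbracket\NE(X)\rrbracket. \]
Here and below, $\sum_\beta$ runs over the non-zero classes with $\beta.D_i\ge0$ for all $i$. For an outer brane in framing zero, the logarithmic solutions of the Lerche--Mayr equations are
\[ \log Q^\beta=\log z^\beta+\deg(\beta)\,g(z),\qquad \log U=\log x-g(z), \]
where $z,x$ are the closed and open complex parameters and $Q,U$ the symplectic ones \cite{LM,FL}. The first relation is the \emph{closed mirror map}, with inverse $z(Q)$. The \emph{open mirror map} is
\[ M(Q)=x/U=e^{g(z(Q))}. \]
Its enumerative meaning is given by a theorem about $K_X$ alone, in which neither $E$ nor $W$ appears.

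\begin{theorem}[{Chan--Lau--Tseng \cite[Section 3]{CLT}; see also \cite[Theorem 5.3]{La}}]\label{thm-CLT}
Let $\beta_0$ be the class of the basic disk that bounds a moment map fiber of $K_X$ and meets the zero section. Let $n_{\beta_0+\beta}$ be the genus zero open Gromov--Witten invariant of class $\beta_0+\beta$ with one boundary marking. Then $\sum_{\beta\in\NE(X)}n_{\beta_0+\beta}Q^\beta=e^{g(z(Q))}$.
\end{theorem}

\subsection{The normalization condition}
Since $z^\beta=Q^\beta M^{-\deg\beta}$, the definition of $M$ says that $N=M$ solves
\begin{equation}\label{eq-fixed}
\log N=\sum_\beta(-1)^{\deg\beta}\,\frac{(\deg\beta-1)!}{\prod_i(\beta.D_i)!}\,Q^\beta N^{-\deg\beta}.
\end{equation}

\begin{lemma}\label{lem-norm}
Set $Q^\beta=s^\beta(-t/w)^{\deg\beta}$. Then $M(Q)$ is the only $N\in1+tR[w^{-1}]$ with
\begin{equation}\label{eq-norm}
\CT\log(N-W_0/w)=0.
\end{equation}
\end{lemma}

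\begin{proof}
We have
\[ \log\Big(N-\frac{W_0}{w}\Big)=\log N-\sum_{n\ge1}\frac{W_0^n}{n\,w^nN^n},
\qquad
\CT(W_0^n)=t^n\sum_{\beta:\,\deg\beta=n}\frac{n!\,s^\beta}{\prod_i(\beta.D_i)!}, \]
the latter by the multinomial theorem. So \eqref{eq-norm} is the same equation as \eqref{eq-fixed}. Every $Q^\beta$ in it is divisible by $t$, so it determines $N$ modulo $t^{l+1}$ from $N$ modulo $t^l$.
\end{proof}

\section{The wall structure and its Landau--Ginzburg potential}\label{sec-LG}

This section recalls the definition of $W$ from \cite{GS1,CPS,GHS}.

\subsection{The affine surface $(B,\cP,\varphi)$}
The fan picture of the canonical degeneration of $(X,E)$ has one bounded maximal cell, the polygon $\sigma_0$ with vertices $v_i$. To each edge $\rho_i=[v_i,v_{i+1}]$ is attached a half-strip $\sigma_i=\rho_i\times[0,\infty)$. The half-strips $\sigma_{i-1}$ and $\sigma_i$ meet in a ray $\tau_i$ starting at $v_i$; see Figure~\ref{fig-B}. These cells form the decomposition $\cP$ of $B$.

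There is one singular point in the interior of each $\rho_i$. The affine chart at $v_i$ identifies $\sigma_{i-1}$ and $\sigma_i$ with $\rho_{i-1}+\RR_{\ge0}v_i$ and $\rho_i+\RR_{\ge0}v_i$. So the half-strips have a common unbounded direction $\mout$, which equals $v_i$ in this chart.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\draw[thick] (90:1)--(210:1)--(330:1)--cycle;
\foreach \a in {90,210,330} {\draw[thick] (\a:1)--(\a:2.6);}
\foreach \a in {30,150,270} {\node at (\a:.5) {$\times$};}
\draw[dashed] (0,0) circle (2.15);
\node at (0,0) {$\sigma_0$};
\node at (30:.9) {$\rho_1$};
\node at (150:.9) {$\rho_2$};
\node at (270:.85) {$\rho_3$};
\node at (30:1.65) {$\sigma_1$};
\node at (150:1.65) {$\sigma_2$};
\node at (270:1.65) {$\sigma_3$};
\node at (330:2.9) {$\tau_1$};
\node at (90:2.85) {$\tau_2$};
\node at (210:2.9) {$\tau_3$};
\end{tikzpicture}
\caption{The cells of $B$ for $\PP^2$, drawn schematically. The dashed loop is the one used in Proposition~\ref{prop-infinity}.}
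\label{fig-B}
\end{figure}

Put $e_i=v_{i+1}-v_i$ and $d_i=\deg D_i=D_i^2+2>0$. The toric relation $v_{i-1}+v_{i+1}=-D_i^2\,v_i$ becomes
\begin{equation}\label{eq-shear}
e_i=e_{i-1}-d_i\,\mout\qquad\text{in the chart at }v_i.
\end{equation}
The vectors $e_i,\mout$ are a basis of the integral tangent vectors on $\sigma_i$, and we write $x_i=\chi^{e_i}$ and $y=\chi^{\mout}$. The function $\varphi$ is zero on $\sigma_0$ and is the projection to $[0,\infty)$ on each $\sigma_i$. Its kink is $1$ along $\rho_i$ and, by \eqref{eq-shear}, $d_i$ along $\tau_i$.

The initial slab functions, on the two halves of $\rho_i$ and on $\tau_i$, are
\begin{equation}\label{eq-slab}
f_{\rho_i,v_i}=s_i+s_{i+1}x_i,\qquad f_{\rho_i,v_{i+1}}=s_{i+1}+s_ix_i^{-1},\qquad f_{\tau_i}=s_i^{d_i}.
\end{equation}
This is the universal choice, with the gluing data written into the constant terms. Two of the parameters are redundant. A rescaling of the monomials that fixes $y$ achieves $s_1=s_2=1$, and turns $A$ into the ring $\CC[H_2(X,\ZZ)]$ used in \cite{GRZ}; compare \cite[Section 2.2]{GRZZ}.

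\subsection{Walls and regular functions}
The wall structure $\cS_k$ is a finite polyhedral subdivision of $\cP$ into \emph{chambers}, separated by \emph{walls}. Each wall $\fp$ carries a function $f_\fp\in R[\Lambda_\fp]$, where $\Lambda_\fp\cong\ZZ$ is its lattice of tangent vectors. Walls contained in edges of $\cP$ are called \emph{slabs}. Modulo $t$, the function $f_\fp$ is given by \eqref{eq-slab} on a slab and equals $1$ on any other wall.

Let $\fp$ separate the chambers $\fu$ and $\fu'$. Choose a vector $\xi$ that points into $\fu$ and generates the tangent lattice together with $\Lambda_\fp$. Put $\zeta=\chi^\xi$ and $\kappa=d\varphi|_{\fu}(\xi)-d\varphi|_{\fu'}(\xi)$. So $\kappa$ is the kink if $\fp$ is a slab, and zero otherwise. \emph{Crossing} $\fp$ from $\fu$ to $\fu'$ fixes $R[\Lambda_\fp]$ and substitutes
\begin{equation}\label{eq-cross}
\zeta\longmapsto t^\kappa f_\fp\,\zeta .
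\end{equation}
The algorithm of \cite{GS1} builds $\cS_k$ from \eqref{eq-slab} order by order. At each step it composes the wall crossings around a point, and adds to the walls leaving that point the terms that cancel the deviation of the composite from the identity. A wall that reaches an edge of $\cP$ continues beyond it, its monomials being transported by $\zeta\mapsto t^\kappa\zeta$. Pure powers of $t$ are removed from the logarithms of the slab functions.

The mirror over $R$ has a torus chart for each chamber, so a regular function $F$ on it has an \emph{expansion} $F_\fu$, a Laurent polynomial over $R$, in each chamber $\fu$. The charts of $\fu$ and $\fu'$ are the loci $Z\ne0$ and $Z'\neq0$ in the spectrum of
\[ R[\Lambda_\fp][Z,Z']/(ZZ'-t^\kappa f_\fp), \]
with $Z=\zeta$ on the first and $Z'=\zeta^{-1}$ on the second \cite[Section 2.4]{GHS}. This ring is spanned over $R[\Lambda_\fp]$ by the powers of $Z$ and of $Z'$. Hence, if we write $F_\fu=\sum_jc_j\zeta^j$ and $F_{\fu'}=\sum_jc'_j\zeta^j$ with $c_j,c_j'\in R[\Lambda_\fp]$, we have the \emph{gluing rule}
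\begin{equation}\label{eq-glue}
c'_j=(t^\kappa f_\fp)^j\,c_j,\qquad c_{-j}=(t^\kappa f_\fp)^j\,c'_{-j}\qquad(j\ge0).
\end{equation}

\subsection{The potential}
A \emph{broken line} is a piecewise straight path that comes in from infinity and ends at a general point of a chamber. Each segment carries a monomial $at^l\chi^m$ with $m\ne0$ and runs in the direction $-m$. The first segment carries $y$. Whenever the path crosses a wall, its monomial is replaced by one term of the image under \eqref{eq-cross}.

\begin{theorem}[{\cite[Section 4]{CPS}, \cite[Theorem 3.19]{GHS}}]\label{thm-theta}
The sum $\vt_\fu$ of the final monomials of the broken lines ending at a general point of $\fu$ is finite and independent of that point. The $\vt_\fu$ are the expansions of a regular function $\vt$.
\end{theorem}

The function $\vt$ is the proper Landau--Ginzburg potential. Modulo $t^{k+1}$, the series $W$ of Theorem~\ref{thm-main} is by definition $\vt_\fu$ for an unbounded chamber $\fu$.

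\section{Gluing calculations}\label{sec-glue}

Give the monomial $at^l\chi^m$ on a cell $\sigma$, where $a\in A$, the \emph{weight} $l+d\varphi|_\sigma(m)$. So $t$ and $y$ have weight one, while the $x_i$ and all $\chi^m$ on $\sigma_0$ have weight zero.

\begin{lemma}\label{lem-weight}
All wall functions in the interior of $\sigma_0$ are trivial, and those on $\rho_i$ are exactly \eqref{eq-slab}. For every chamber $\fu\subset\sigma_i$ we have
\begin{equation}\label{eq-shape}
\vt_\fu\in y+tR[x_i^{\pm1},y^{-1}].
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\kappa$, the transport $\zeta\mapsto t^\kappa\zeta$ preserves weights. So does the crossing of any wall whose function has weight zero. The functions \eqref{eq-slab} have weight zero. If all wall functions have weight zero at some stage of the algorithm, then the composite around a point preserves weights. The terms added to cancel it therefore have weight zero, and no pure power of $t$ occurs. By induction, all wall functions have weight zero. On $\sigma_0$ and its edges, a monomial of weight zero is not divisible by $t$. This proves the first claim.

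It also follows that every monomial on a broken line has the weight of $y$. On $\sigma_i$ it is thus of the form $at^lx_i^jy^{1-l}$. A broken line gains a power of $t$ whenever it bends or crosses a slab. So $l=0$ only for the straight line in the direction $-\mout$, which contributes $y$.
\end{proof}

We may therefore treat $\sigma_0$ as a single chamber. Each of the next three propositions is an application of the gluing rule.

\begin{proposition}\label{prop-CT}
For a regular function $F$, the constant term $\CT(F_\fu)\in R$ does not depend on $\fu$.
\end{proposition}

\begin{proof}
The case $j=0$ of \eqref{eq-glue} gives $\CT(F_\fu)=\CT(c_0)=\CT(c_0')=\CT(F_{\fu'})$. Any two chambers are joined by a chain of adjacent ones.
\end{proof}

\begin{proposition}\label{prop-center}
In the central chamber, $\vt_{\sigma_0}=W_0$.
\end{proposition}

\begin{proof}
Apply \eqref{eq-glue} to a slab in $\rho_i$ next to $v_i$, with $\fu\subset\sigma_i$, $\fu'=\sigma_0$ and $\xi=\mout=v_i$. By \eqref{eq-shape} we have $c_1=1$ and $c_j=0$ for $j>1$. So the terms of $\vt_{\sigma_0}$ with exponent in the open half-plane $\RR e_i+\RR_{>0}v_i$ add up to
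\[ t\,f_{\rho_i,v_i}\,\chi^{v_i}=t\,(s_i\chi^{v_i}+s_{i+1}\chi^{v_{i+1}}). \]
These half-planes cover $\RR^2\setminus\{0\}$, since the $i$th contains $\RR_{>0}\rho_i$. No broken line carries the exponent $0$.
\end{proof}

\begin{proposition}\label{prop-infinity}
The expansion of $\vt$ is the same in all unbounded chambers, and it has the form
\[ W(y)=y+\sum_{p\ge0}a_py^{-p},\qquad a_p\in tR. \]
\end{proposition}

\begin{proof}
An unbounded wall is a ray in a half-strip, so it is parallel to $\mout$. As $\cS_k$ is finite, a sufficiently high level set of $\varphi$ is a loop that meets only such walls and visits all unbounded chambers in cyclic order.

For an unbounded chamber $\fu\subset\sigma_i$, write $\vt_\fu=\sum_jc_j(\fu)\,x_i^j$ with $c_j(\fu)\in R[y^{\pm1}]$. Let $j>0$. By \eqref{eq-glue} and \eqref{eq-shear}, passing to the clockwise neighbor of $\fu$ multiplies $c_j$ by $(t^\kappa f_\fp)^j$ and a power of $y$. A full turn crosses the rays $\tau_i$, where $\kappa>0$. Hence
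\[ c_j(\fu)\in t\,c_j(\fu)\,R[y^{\pm1}], \]
and $c_j(\fu)=0$ because $t$ is nilpotent. For $j<0$, turn counterclockwise. So $\vt_\fu=c_0(\fu)$, which is independent of $\fu$ by \eqref{eq-glue} and has the stated form by \eqref{eq-shape}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Put $N=W(w)/w=1+\sum_{p\ge0}a_pw^{-p-1}$ and expand in powers of $w^{-1}$:
\begin{equation}\label{eq-F}
\log\Big(N-\frac{\vt}{w}\Big)=\sum_{n\ge1}F_n\,w^{-n}.
\end{equation}
Each $F_n$ is a polynomial in $\vt$ over $R$, hence a regular function. By Proposition~\ref{prop-CT}, we may compute its constant term in any chamber.

In an unbounded chamber, $\vt=W(y)$ by Proposition~\ref{prop-infinity}. The identity
\[ w^{-p}-y^{-p}=-(w-y)\sum_{\substack{i,j\ge1\\ i+j=p+1}}w^{-i}y^{-j} \]
gives, in $R[y^{\pm1}]\llbracket w^{-1}\rrbracket$,
\[ N-\frac{W(y)}{w}=\frac{W(w)-W(y)}{w}=\Big(1-\frac yw\Big)\Big(1-\sum_{i,j\ge1}a_{i+j-1}w^{-i}y^{-j}\Big). \]
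The logarithm of the first factor contains only positive powers of $y$, and that of the second only negative powers. So every $F_n$ has constant term zero.

In the central chamber, $\vt=W_0$ by Proposition~\ref{prop-center}. There the same vanishing reads
\[ \CT\log(N-W_0/w)=0. \]
By Lemma~\ref{lem-norm}, $W(w)/w=M(Q)$ with $Q^\beta=s^\beta(-t/w)^{\deg\beta}$. This holds modulo $t^{k+1}$ for every $k$. Renaming $w$ as $y$ proves the theorem.\qed

\begin{remark}
Theorem~\ref{thm-main} concerns the canonical degeneration, but the argument applies to all 16 reflexive polygons $\sigma_0$. Let $v_i$ be the vertices, let $e_i$ be the primitive vector along $\rho_i$, and define $d_i>0$ by \eqref{eq-shear}. Take $W_0=t\sum b_m\chi^m$, summed over the boundary lattice points, with $b_{v_i}=s_i$. The slab functions on the edges are $f_{\rho_i,v}=\sum_{m\in\rho_i}b_m\chi^{m-v}$, with one linear factor for each singular point. Sections~\ref{sec-glue} and~\ref{sec-proof} then show in the same way that $W(w)/w$ is the unique solution of \eqref{eq-norm}.

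Five of the eleven additional polygons give further degenerations of smooth toric surfaces, namely those with at most six boundary points. For these one can write $W_0=P_+\zeta+P_0+P_-\zeta^{-1}$, where $P_\pm,P_0$ are Laurent polynomials in the direction of a non-primitive edge. The constant terms of the powers of $W_0$ depend only on $P_0$ and $P_+P_-$, so a linear factor may be moved from $P_+$ to $P_-$. By inspection of the five polygons, at most three such mutations bring $W_0$ to the form \eqref{eq-HV}. With the resulting coefficients as the $s_i$, the answer is again $M$.
\end{remark}

\appendix

\section{Explicit computation for $\PP^2$}

Let $X=\PP^2$ and $s_i=1$, so that $W=y+a_2y^{-2}+a_5y^{-5}+a_8y^{-8}+\cdots$. The relevant coefficients of \eqref{eq-F} are
\begin{align*}
F_3&=a_2-\tfrac13\vt^3,\\
F_6&=a_5-\tfrac12a_2^2+a_2\vt^3-\tfrac16\vt^6,\\
F_9&=a_8-a_2a_5+\tfrac13a_2^3+(a_5-2a_2^2)\vt^3+a_2\vt^6-\tfrac19\vt^9.
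\end{align*}
In the central chamber, the constant terms of $\vt^3,\vt^6,\vt^9$ are $6t^3$, $90t^6$, $1680t^9$. The equations $\CT(F_n)=0$ give in turn
\begin{align*}
a_2&=2t^3,\\
a_5&=(2-12+15)\,t^6=5t^6,\\
a_8&=\big(10-\tfrac83+18-180+\tfrac{560}{3}\big)\,t^9=32t^9.
\end{align*}
These are the coefficients in Theorem~\ref{thm-p2}. They agree with those found in \cite[Appendix A]{GRZ} by crossing eighteen walls.

\end{document}
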